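\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HR}{\mathrm{HR}}
\newcommand{\Hh}{\mathrm{H}}
\newcommand{\rH}{\overline{\mathrm{H}}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\hP}{\widehat{P}}
\newcommand{\Lo}{\otimes^{\boldsymbol{L}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
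\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{Suspension Invariance of Higher Hochschild Homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berest, Ramadoss and Yeung identified the higher Hochschild homology of a commutative Hopf algebra over a space $X$ with the representation homology of a suspension; in particular, it depends only on $\Sigma X$. In this paper, we determine which finitely generated commutative algebras over a field have this invariance property. If the spectrum is connected, they are exactly the local complete intersections with projective module of differentials. For connected spaces and coefficients in the ground field, they are the complete intersections whose local equations lie in the Frobenius power of the maximal ideal. For arbitrary noetherian coefficients, we determine when higher Hochschild homology depends only on the cohomology ring of $X$, and when it depends only on the Betti numbers of $X$; in the second case it is given by a Hochschild--Kostant--Rosenberg formula. We obtain explicit answers for all hypersurfaces, including the truncated polynomial algebras.
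\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Higher Hochschild homology is a homology theory of spaces whose coefficients are commutative algebras. Unlike ordinary homology, it can distinguish two spaces with the same suspension. When it does not, its computation on a torus reduces to computations on spheres. The purpose of this paper is to find the algebras for which this invariance holds.

\subsection{Representation homology and stability}
Throughout, $k$ is a field of characteristic $p\ge 0$, $A$ is a finitely generated commutative $k$-algebra, and $C$ is a noetherian commutative $A$-algebra. A \emph{space} is a pointed simplicial set, and (co)homology of spaces is taken over $k$. We write
\[
\cL_X(A;C)=C\otimes_A(X\otimes A),\qquad \HH_*(X,A;C)=\pi_*\cL_X(A;C)
\]
for the Loday construction and its homotopy groups \cite{Pi}, omitting $C$ when $C=A$.

For an affine group scheme $G$, Berest, Ramadoss and Yeung \cite[Theorem~1.3]{BRY} constructed isomorphisms
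\begin{equation}\label{bry}
\HH_*(X,\mathcal O(G))\cong \HR_*(\Sigma(X_+),G),\qquad
\HH_*(X,\mathcal O(G);k)\cong \HR_*(\Sigma X,G),
\end{equation}
where $\HR_*$ is representation homology. (They assume $p=0$, but their argument for \eqref{bry} does not need this.) Thus both left-hand sides depend only on $\Sigma X$. The following terminology is adapted from Lindenstrauss and Richter \cite{LR}, who call the first notion \emph{$A$-linear} stability when $C=A$.

\begin{definition}
The pair $(A;C)$ is \emph{stable} on a class of spaces if, for $X,Y$ in that class, $\Sigma X\simeq\Sigma Y$ implies $\cL_X(A;C)\simeq\cL_Y(A;C)$ in the derived category $\mathcal D(C)$. It is \emph{multiplicatively stable} if the conclusion holds for simplicial commutative $C$-algebras. We say that $A$ is stable if $(A;A)$ is.
\end{definition}

The basic example of such a pair of spaces is the torus $\bT^d$ together with the wedge of spheres $W_d$ having the same Betti numbers. We say that $(A;C)$ \emph{splits tori} if $\cL_{\bT^d}(A;C)\simeq\cL_{W_d}(A;C)$ in $\mathcal D(C)$ for all $d$.

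\subsection{Main results}
Let $\LL=C\Lo_A\LL_{A/k}$ be the cotangent complex with coefficients in $C$, and let $\Omega=\Hh_0(\LL)=C\otimes_A\Omega^1_A$. We say that $(A;C)$ has the \emph{HKR property} if, for every connected space $X$, there is an equivalence of simplicial commutative $C$-algebras
\begin{equation}\label{hkr}
\cL_X(A;C)\simeq\Sym_C\bigl(\rH_*(X)\otimes_k\LL\bigr).
\end{equation}
Here $\Sym$ is the derived symmetric algebra, and naturality in $X$ is not required. This property implies multiplicative stability on connected spaces.

Our first theorem replaces the Hopf algebra hypothesis behind the first isomorphism in \eqref{bry} by a necessary and sufficient condition. As in \eqref{bry}, the spaces need not be connected.

\begin{theorem}\label{TA}
Assume that $\Spec A$ is connected.

$(a)$ The algebra $A$ is stable on finite spaces if and only if it is a local complete intersection and $\Omega^1_A$ is projective. In that case $A$ has the HKR property.

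$(b)$ If $A$ admits an augmentation, then it is multiplicatively stable on finite spaces if and only if, in addition, $\Omega^1_A$ and $\Hh_1(\LL_{A/k})$ are free.
\end{theorem}

The next theorem treats the coefficients occurring in the second isomorphism.

\begin{theorem}\label{TB}
Let $A\to k$ be an augmentation, and write the completion of $A$ at its kernel as $k[[s_1,\dots,s_e]]/I$ with $I\subseteq(s_1,\dots,s_e)^2$. The following are equivalent:
\begin{enumerate}
\item $(A;k)$ splits tori;
\item $(A;k)$ is stable on finite connected spaces;
\item $(A;k)$ has the HKR property;
\item $I$ is generated by a regular sequence and $I\subseteq(s_1^p,\dots,s_e^p)$.
\end{enumerate}
For $p=0$, condition $(4)$ is to be read as $I=0$.
\end{theorem}

Applying this at all geometric points, we see that in characteristic zero only smooth algebras are stable on finite connected spaces. In characteristic $p$ there are many stable algebras besides smooth algebras and Hopf algebras.

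Both theorems come from a criterion valid for all coefficients. Call $(A;C)$ \emph{lci} if $A_\fp$ is a complete intersection for every $\fp$ in the image of $\Spec C$. For a $C$-module $U$, put
\[
P^d(U)=\begin{cases}\Gamma^d_C(U)&\text{if }p\ne2,\\ \Lambda^d_C(U)&\text{if }p=2,\end{cases}
\qquad \hP(U)=\prod_{d\ge0}P^d(U),
\]
where $\Gamma^d$ denotes divided powers and $\Lambda^d$ exterior powers. An \emph{exponential map} for $(A;C)$ is a homomorphism of $k$-algebras
\[
A\to\hP(\Omega),\qquad a\mapsto a+da+(\text{terms of degree}\ge2).
\]

\begin{theorem}\label{TC}
Regard $\cL_X(A;C)$, for $X$ finite and connected, as an object of $\mathcal D(C)$ up to isomorphism.

$(a)$ It depends only on the graded algebra $\Hh^*(X)$ if and only if $(A;C)$ is lci.

$(b)$ The following are equivalent: it depends only on the Betti numbers of $X$; the pair $(A;C)$ has the HKR property; the pair $(A;C)$ is lci and admits an exponential map.
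\end{theorem}

One would like stability on connected spaces to be equivalent to the conditions in $(b)$. This is true up to codimension one, and false in codimension two.

\begin{theorem}\label{TD}
$(a)$ Suppose that $p=0$, or that $\Omega$ is projective, or that $A=k[x_1,\dots,x_n]/(f)$ with $f$ nonconstant. If $(A;C)$ splits tori, then it has the HKR property.

$(b)$ Such a hypersurface $A$ is stable on finite connected spaces if and only if
\begin{equation}\label{tj}
\partial_i\partial_jf\in(f,\partial_1f,\dots,\partial_nf)\quad\text{for all }i,j.
\end{equation}
This holds if and only if $\HH_2(\bT^2,A)\cong\HH_2(W_2,A)$ as $A$-modules.

$(c)$ For every $p>0$, there is a complete intersection of codimension two which is multiplicatively stable on finite connected spaces but does not have the HKR property.
\end{theorem}

For example, \eqref{tj} holds for the Fermat cone $x_1^{p+1}+\dots+x_n^{p+1}=0$, $p>0$. For $n\ge3$ this is a singular normal variety.

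\begin{corollary}\label{trunc}
Let $A=k[t]/(t^m)$ with $m\ge2$.
\begin{enumerate}
\item $(A;k)$ is stable on finite connected spaces if and only if $0<p\le m$.
\item $A$ is stable on finite connected spaces if and only if $m(m-1)=0$ in $k$.
\item $A$ is stable on all finite spaces if and only if $m=0$ in $k$.
\end{enumerate}
In each case, stability is multiplicative when it holds. In $(1)$ and $(2)$, its failure is detected by the dimensions over $k$ of the homology groups of a torus.
\end{corollary}

One case remains without an explicit criterion: stability on connected spaces when $p>0$, $\Omega$ is not projective and the codimension is at least two. There we have necessary conditions (Propositions~\ref{nonci} and~\ref{detect}) and sufficient ones (Theorem~\ref{TC} and Proposition~\ref{addlaw}).

\subsection{Relation to earlier work}
The HKR theorem for higher Hochschild homology of smooth algebras goes back to Pirashvili \cite{Pi}. Dundas and Tenti \cite{DT} observed that smooth algebras are stable, and gave the first unstable example, $\mathbb Q[t]/(t^2)$. The general problem is studied in \cite{LR}. The closest earlier work is that of Hedenlund, Klanderman, Lindenstrauss, Richter and Zou \cite{HKLRZ}. They extend the invariance result of \cite{BRY} to Hopf algebra spectra, and they use tori to prove that $(k[t]/(t^m);k)$ is unstable for $k=\mathbb Q$, and for $k=\mathbb F_p$ when $m<p$. This is the negative half of Corollary~\ref{trunc}(1), and our use of tori extends theirs. For splittings over spheres see \cite{B+}. The stability of $H\mathbb F_p$ over the sphere spectrum is a different problem, treated in \cite{Fp}.

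The link between exponential maps, Atiyah classes and HKR decompositions is familiar in characteristic zero \cite{Ka,BF}. For the circle in characteristic $p$, see \cite{BK,Mu}. Our model in Section~\ref{model} is analogous to Haefliger's model of a mapping space \cite{Ha}. The converse statements rest on theorems of Avramov--Halperin \cite{AH} and Miyata \cite{Mi}.

\subsection{Outline of the paper}
Section~\ref{S2} fixes notation and constructs divided powers on homotopy classes of maps into a simplicial ring. In Section~\ref{S3} we give a model of the Loday construction of a complete intersection and prove Theorem~\ref{TC}$(a)$. In Section~\ref{S4} we study obstructions to exponential maps and prove Theorems~\ref{TC}$(b)$ and~\ref{TD}$(a)$. Theorems~\ref{TA} and~\ref{TB} are deduced in Section~\ref{S5}. Section~\ref{S6} contains the examples and the remaining proofs.

\section{Preliminaries}\label{S2}

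\subsection{Simplicial algebras}\label{salg}
We work in the homotopy category of simplicial commutative $C$-algebras, and write $[R,R']$ for its morphism sets. For an augmented algebra $B$, let $X\odot B$ be its derived Loday construction over $C$ with coefficients in $C$. It is characterized by
\begin{equation}\label{corep}
\Map(X\odot B,R)\simeq\Map_*(X,\Map(B,R)),
\end{equation}
so it preserves homotopy colimits in each variable. We have
\[
\cL_X(A;C)\simeq X\odot(C\otimes_kA),\qquad \bS^1\odot B\simeq C\Lo_BC.
\]
For a finitely generated projective $C$-module $U$, we put
\[
S_X(U):=X\odot\Sym(U)\simeq\Sym(\rH_*(X)\otimes U).
\]

We use two standard facts. First, two diagrams of shape $\bullet\leftarrow\bullet\to\bullet$ that are isomorphic in the homotopy category have equivalent homotopy pushouts. Second, let $\pi_0R=C$, and let $Q$ be the complex of derived indecomposables of $R$. The powers of the augmentation ideal of a cofibrant model of $R$ give a convergent multiplicative spectral sequence \cite[\S6]{Q}
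\begin{equation}\label{qss}
\pi_*\Sym(Q)\ \Longrightarrow\ \pi_*R.
\end{equation}
In particular, a map between such algebras is an equivalence if it is one on indecomposables.

The next lemma lets us extract information from an abstract isomorphism.

\begin{lemma}[Miyata]\label{miyata}
Let $E'\xrightarrow{i}E\to E''\to0$ be an exact sequence of finitely generated $C$-modules. If $E\cong E'\oplus E''$, then $i$ is split injective.
\end{lemma}

\begin{proof}
For injective $i$ this is \cite[Theorem~1]{Mi}. In general, counting lengths shows that $i$ is injective modulo every power of every maximal ideal. Hence $i$ is injective by Krull's intersection theorem.
\end{proof}

\subsection{Substitutions}
A \emph{$P$-algebra} is a nonunital commutative $C$-algebra which is equipped with divided powers $\gamma_j$ if $p\neq2$, and which satisfies $a^2=0$ for all $a$ if $p=2$. The free $P$-algebra on $U$ is $P^+(U)=\bigoplus_{d>0}P^d(U)$; see \cite[\S3 and Appendix~A]{BO}. Its completion is denoted $\hP^+(U)$. The functors $P^d$ commute with base change and with reflexive coequalizers.

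For elements $s_1,\dots,s_n$ and a multi-index $\alpha$, put $\gamma_\alpha(s)=\prod_i\gamma_{\alpha_i}(s_i)$. When $p=2$, this means $s^\alpha$ if all $\alpha_i\le1$, and $0$ otherwise. If the $s_i$ form a basis of $U$, the map $C[[s]]\to\hP(U)$ sends $s^\alpha$ to $\alpha!\,\gamma_\alpha(s)$. Its kernel is $(s_1^p,\dots,s_n^p)$, or $0$ if $p=0$. For a polynomial $f$ we have Taylor's formula in $\hP(U)$:
\begin{equation}\label{taylor}
f(x+s)=\sum_\alpha\partial^\alpha f(x)\,\gamma_\alpha(s).
\end{equation}
For every module $U$ there is a natural map $\iota:P^d(U)\to U^{\otimes d}$. It sends $\gamma_\alpha(s)$ to the sum of all words containing $\alpha_i$ copies of the letter $s_i$ for each $i$. It is split injective if $U$ is projective or if $p=0$.

Let $U,U'$ be finitely generated and projective. A \emph{substitution} is a linear map $\theta:U\to\hP^+(U')$. We use the same letter for its continuous extension to a map of $P$-algebras $\hP^+(U)\to\hP^+(U')$, so that substitutions can be composed. We write $\theta_d:U\to P^d(U')$ for the components. The \emph{order} of $\theta$ is the least $d$ with $\theta_d\ne0$. We call $\theta$ \emph{unipotent} if $U=U'$ and $\theta_1=\mathrm{id}$. Unipotent substitutions are invertible.

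\subsection{Maps from a space to a simplicial algebra}
For a connected space $X$ and a simplicial commutative $C$-algebra $R$, put
\[
\fa_X(R)=\pi_0\Map_*(X,R)=\prod_{q>0}\Hom_k(\Hh_q(X),\pi_qR),
\]
where $R$ is based at $0$. This is a nonunital $C$-algebra under pointwise multiplication. The product of two maps is the composite $X\to X\wedge X\to R\wedge R\to R$. So for finite $X$ the K\"unneth formula identifies $\fa_X(R)$ with the subalgebra $\bigoplus_{q>0}\Hh^q(X)\otimes\pi_qR$ of the graded tensor product $\Hh^*(X)\otimes\pi_*R$.

We recall a theorem of Cartan \cite{Ca}; see also \cite{Ri}. The algebra $\pi_*R$ is graded commutative, its elements of odd degree have square zero, and its elements of positive even degree have natural divided powers. These satisfy $\gamma_j(r'r)=r'^j\gamma_j(r)$ for $r,r'$ even, and $\gamma_j(r'r)=0$ for $r,r'$ odd and $j\ge2$. For projective $U$, these operations give isomorphisms
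\begin{equation}\label{cartan}
\Lambda^d(U)[d]\cong\pi_*\Sym^d(U[1]),\qquad\Gamma^d(U)[2d]\cong\pi_*\Sym^d(U[2]).
\end{equation}

\begin{lemma}\label{pd}
The algebra $\fa_X(R)$ is a $P$-algebra, naturally in $X$ and $R$. For finite $X$, this structure is determined by the graded algebra $\Hh^*(X)$ and by $R$, and every map of $P$-algebras $P^+(U)\to\fa_X(R)$ takes $P^d(U)$ into $(\rH^*(X))^d\otimes\pi_*R$.
\end{lemma}

\begin{proof}
We may assume that $X$ is finite, since in general $\fa_X(R)$ is the inverse limit over the finite connected subspaces. If $p=2$, every element of positive degree in $\pi_*R$ has square zero. Squaring is additive, and the lemma follows.

Let $p\ne2$, so that odd classes in $\Hh^*(X)$ also have square zero. For $h\in\Hh^q(X)$ and $r\in\pi_qR$ with $q>0$, put
\[
E(h\otimes r)=\begin{cases}\sum_{j\ge0}(h^j\otimes\gamma_j(r))\,t^j&\text{if $q$ is even},\\ 1+(h\otimes r)\,t&\text{if $q$ is odd}.\end{cases}
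\]
This expression is $k$-balanced, and it takes sums in either variable to products. For even $q$, this follows from $\gamma_i(r)\gamma_j(r)=\binom{i+j}{i}\gamma_{i+j}(r)$ and the addition formula. For odd $q$, it follows from $h^2=0$ and $r^2=0$. Hence $E$ extends to a homomorphism from $\fa_X(R)$ to the group $1+t\,\fa_X(R)[[t]]$.

Define $\gamma_j$ by $E(a)=\sum_j\gamma_j(a)t^j$. The addition formula holds by construction. Given this formula, the identities for $\gamma_i(a)\gamma_j(a)$, $\gamma_j(ba)$ and $\gamma_i(\gamma_j(a))$ need only be checked on additive generators. On pure tensors they are Cartan's identities. The remaining assertions are clear from the formula for $E$.
\end{proof}

By Lemma~\ref{pd}, a linear map $u:U'\to\fa_X(R)$ extends to $\hP^+(U')$ (for infinite $X$, pass to the limit). Composing with a substitution $\theta:U\to\hP^+(U')$ gives a linear map $\theta(u):U\to\fa_X(R)$. By \eqref{corep},
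\[
[S_X(U),R]=\Hom_C(U,\fa_X(R)).
\]
The Yoneda lemma now gives our main tool.

\begin{corollary}\label{functor}
For connected $X$, a substitution $\theta:U\to\hP^+(U')$ induces a morphism $S_X(U)\to S_X(U')$ in the homotopy category, compatibly with composition. If $\theta$ comes from a map of augmented algebras $\Sym(U)\to\Sym(U')$, this morphism is obtained by applying $X\odot-$ to that map.
\end{corollary}

\section{Complete intersections}\label{S3}

In this section, we show that stability forces the lci condition, and we describe the Loday construction when that condition holds.

\subsection{Commutators}
Let $K$ be obtained from a wedge of three circles $a,b,c$ by attaching a $2$-cell along $[a,[b,c]]$. Let $K'$ be the wedge of three circles and a $2$-sphere. The attaching word lies in the third term of the lower central series, so the abelianization map $K\to\bT^3$ is zero on $\Hh_2$. It is an isomorphism on $\Hh_1$. Hence all products in $\rH^*(K)$ vanish, and $\Hh^*(K)\cong\Hh^*(K')$ as algebras.

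\begin{proposition}\label{nonci}
Let $(X,Y)$ be $(\bT^2,W_2)$ or $(K,K')$. If $\cL_X(A;C)\simeq\cL_Y(A;C)$ in $\mathcal D(C)$, then $(A;C)$ is lci.
\end{proposition}

\begin{proof}
Suppose that $A_\fp$ is not a complete intersection, where $\fp$ is the image of a prime of $C$ with residue field $\kappa$. Then the localization $R$ of $\kappa\otimes A$ at the kernel of $\kappa\otimes A\to\kappa$ is not a complete intersection either. It suffices to show that $\HH_*(X,A;\kappa)$ and $\HH_*(Y,A;\kappa)$ have different dimensions.

Put $D=\cL_{\bS^1}(A;\kappa)\simeq\kappa\Lo_R\kappa$. The pinch map of $\bS^1$ induces the usual coproduct of the bar construction. Thus $\pi_*D=\Tor^R_*(\kappa,\kappa)$ is the Hopf algebra dual to the Yoneda algebra $\Ext^*_R(\kappa,\kappa)$. The latter is the enveloping algebra of the homotopy Lie algebra $\pi^*(R)$, whose elements are primitive \cite[\S10]{Av}. By \cite[Theorem~C]{AH}, since $R$ is not a complete intersection, there are $\alpha\in\pi^2(R)$ and $\beta\in\pi^*(R)$ with $(\operatorname{ad}\alpha)^j\beta\ne0$ for all $j$.

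The map $\pi_*D\to(\pi_*D)^{\otimes2}$ induced by the word $[a,b]$ is dual to the Hopf commutator $x\otimes y\mapsto\sum\pm x'y'S(x'')S(y'')$, where $S$ is the antipode. On primitive elements this is the Lie bracket. Let $D\to E$ be the map induced by the attaching word of $X$, with $E=D^{\otimes2}$ or $D^{\otimes3}$. Since $[\alpha,\beta]$ and $[\alpha,[\alpha,\beta]]$ are nonzero, this map is nonzero on $\pi_{>0}$.

Now $\cL_X(A;\kappa)\simeq E\Lo_D\kappa$. The Postnikov filtration of $E$ gives a first quadrant spectral sequence of finite-dimensional vector spaces
\[
E^2_{ij}=\pi_i(\kappa\Lo_D\kappa)\otimes_\kappa\pi_jE\ \Longrightarrow\ \HH_{i+j}(X,A;\kappa),
\]
whose initial term is $\HH_*(Y,A;\kappa)$. The edge map $\pi_*E\to\HH_*(X,A;\kappa)$ kills the image of $\pi_{>0}D$, so it is not injective. Some differential is therefore nonzero, and the dimension drops in some degree.
\end{proof}

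\subsection{A model for the Loday construction}\label{model}
Assume that $(A;C)$ is lci. Choose a presentation $A=k[x_1,\dots,x_n]/I_0$, and put $s_i=1\otimes x_i-x_i\otimes1$. Then
\[
B:=C\otimes A=C[s_1,\dots,s_n]/J,\qquad J\subseteq(s).
\]
Let $V$ be the free $C$-module on the $s_i$. The module $N=J/(s)J=C\otimes_AI_0/I_0^2$ is finitely generated and projective. Choose a $C$-linear section $F:N\to J$, and regard it also as a substitution $N\to\hP^+(V)$. Let $M=F_1$ be its linear part. Then
\[
\LL\simeq[\,N\xrightarrow{M}V\,],\qquad\Omega=\Coker M .
\]
We denote by $q:\hP(V)\to\hP(\Omega)$ the projection, so that $q(s_i)=dx_i$. For any substitution $F':N\to\hP^+(V)$, Corollary~\ref{functor} allows us to form the homotopy pushout
\[
Z_X(F')=S_X(V)\Lo_{S_X(N)}C .
\]
Since $\Sym$ preserves homotopy pushouts, $Z_X(M)\simeq\Sym(\rH_*(X)\otimes\LL)$.

\begin{proposition}\label{zmodel}
For every connected space $X$, we have $\cL_X(A;C)\simeq Z_X(F)$.
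\end{proposition}

\begin{proof}
Put $B'=\Sym(V)\Lo_{\Sym(N)}C$, formed using $F$. Then $X\odot B'\simeq Z_X(F)$, and there is a map of augmented algebras $B'\to B$.

Localize at a prime of $C[s]$ containing $(s)$. There $J$ is generated by a regular sequence, by flat base change from $k[x]$. By Nakayama's lemma, $F$ takes a local basis of $N$ to a minimal generating set of $J$, which is then also a regular sequence. So $B'\to B$ is an equivalence at all such primes. These primes form the support of the $C[s]$-module $C$, and hence $C\Lo_{B'}B\simeq C$. Tensoring with $C$ over $B$, we get $C\Lo_{B'}C\simeq C\Lo_BC$.

Thus $X\odot B'\to X\odot B$ is an equivalence for $X=\bS^1$. Every connected space is built from $\bS^1$ by pointed homotopy colimits, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TC}$(a)$]
Necessity follows from Proposition~\ref{nonci}, applied to $(K,K')$. Conversely, by Lemma~\ref{pd}, an algebra isomorphism $\Hh^*(X)\cong\Hh^*(Y)$ gives a natural isomorphism of $P$-algebras $\fa_X\cong\fa_Y$. It identifies the diagrams defining $Z_X(F)$ and $Z_Y(F)$, so Proposition~\ref{zmodel} applies.
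\end{proof}

\subsection{Changes of coordinates}
We keep the above notation.

\begin{lemma}\label{change}
Let $\varphi$ be a unipotent substitution of $V$ such that $q\varphi F$ has order at least $d$, where $2\le d\le\infty$. Then there is a substitution $F'$ such that:
\begin{enumerate}
\item $F'-M$ has order at least $d$, and $qF'_d=(q\varphi F)_d$ if $d<\infty$;
\item $Z_X(F)\simeq Z_X(F')$ for all connected $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a substitution $\theta:N\to\hP^+(V)$, let $g_\theta:V\oplus N\to\hP^+(V)$ be the identity on $V$ and $\theta$ on $N$. Then $Z_X(\theta)$ is the homotopy pushout of
\begin{equation}\label{span}
S_X(V)\xleftarrow{\ g_\theta\ }S_X(V\oplus N)\xrightarrow{\ g_0\ }S_X(V).
\end{equation}
The module $\Omega$ is the reflexive coequalizer of $g_M$ and $g_0$. Hence $\Ker q=g_M(\Ker g_0)$ in each degree. As $N$ is projective, there is a substitution $\Psi:N\to\hP^+(V\oplus N)$, with linear part the inclusion of $N$, such that
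\[
g_0\Psi=0,\qquad g_M\Psi=\sum_{j<d}(\varphi F)_j .
\]
The substitution $\Theta=(\varphi,\Psi)$ of $V\oplus N$ is unipotent. The composite $\varphi g_F\Theta^{-1}$ is the identity on $V$, so it equals $g_{F'}$ for some $F'$. Thus
\[
g_{F'}\Theta=\varphi g_F,\qquad g_0\Theta=\varphi g_0 .
\]
By Corollary~\ref{functor}, $(\varphi,\Theta,\varphi)$ is an isomorphism between the diagrams \eqref{span} for $F$ and $F'$. This proves (2).

Restricting the first identity to $N$ gives $g_{F'}\Psi=\varphi F$. Hence
\[
g_{F'}\Psi-g_M\Psi=\sum_{j\ge d}(\varphi F)_j .
\]
If $F'-M$ has order $j$, then $g_{F'}-g_M$ takes terms of degree at least two to terms of degree greater than $j$. So the left-hand side has the same order and the same leading term as $F'-M$. This proves (1).
\end{proof}

\section{Exponential maps}\label{S4}

We now construct exponential maps degree by degree, and show that each obstruction appears in a single Hochschild homology group. In Sections~\ref{obs} and~\ref{test}, the pair $(A;C)$ is lci.

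\subsection{Obstruction classes}\label{obs}
Let $2\le d\le\infty$. An \emph{exponential map modulo degree $d$} is a $k$-algebra map $\epsilon:A\to\prod_{j<d}P^j(\Omega)$ of the form $a\mapsto a+da+\cdots$. For $d=2$ there is exactly one. Any such $\epsilon$ is given by
\[
x_i\mapsto x_i+q\varphi(s_i)
\]
for some unipotent substitution $\varphi$ of $V$. Conversely, this formula defines an exponential map modulo degree $d$ if and only if $q\varphi F$ has order at least $d$. Indeed, $F(N)\subseteq J\subseteq(F(N))+(s)^j$ for every $j$.

Let $d<\infty$, and put $\cT=\Coker(M^*:V^*\to N^*)$. We define $o(\epsilon)$ to be the class of $(q\varphi F)_d$ in
\[
\Coker\bigl(\Hom(V,P^d(\Omega))\xrightarrow{\,\circ M\,}\Hom(N,P^d(\Omega))\bigr)=\cT\otimes_CP^d(\Omega).
\]
Given $\epsilon$, the component $q\varphi_d$ may be changed by an arbitrary map $\chi:V\to P^d(\Omega)$, and this changes $(q\varphi F)_d$ by $\chi M$. Therefore $o(\epsilon)$ is well defined, and it vanishes exactly when $\epsilon$ lifts to an exponential map modulo degree $d+1$. Its formation commutes with change of $C$.

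\subsection{Projective spaces and tori}\label{test}
Let $\bP^d$ denote $\mathbb{CP}^d$ if $p\ne2$, and $\mathbb{RP}^d$ if $p=2$.

\begin{proposition}\label{detect}
Let $X=\bP^d$ or $\bT^d$ with $d\ge2$, and let $m=\dim X$. Let $W$ be the wedge of spheres with the same Betti numbers as $X$. Assume that $\HH_m(X,A;C)\cong\HH_m(W,A;C)$ as $C$-modules. Then every exponential map $\epsilon$ modulo degree $d$ satisfies
\[
o(\epsilon)=0\ \text{ if }X=\bP^d,\qquad(1\otimes\iota)\,o(\epsilon)=0\ \text{ if }X=\bT^d .
\]
\end{proposition}

\begin{proof}
Choose $\varphi$ representing $\epsilon$, and take $F'$ as in Lemma~\ref{change}. Then $\cL_X(A;C)\simeq Z_X(F')$, and $qF'_d$ represents $o(\epsilon)$.

Let $u:V\to\fa_X(S_X(V))$ correspond to the identity of $S_X(V)$. The map $S_X(N)\to S_X(V)$ corresponds to $F'(u)$. For both choices of $X$, the ideal $(\rH^*(X))^d$ is the line $\Hh^m(X)$, and the next power is zero. Let $\omega$ generate this line. By Lemma~\ref{pd},
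\begin{equation}\label{top}
F'(u)=M(u)+\omega\otimes\tilde g,\qquad\tilde g:N\to\pi_mS_X(V),
\end{equation}
where the second term is $F'_d(u)$. Only the components of $u$ of lowest cohomological degree contribute to it, and we can compute it as follows.

For $X=\bP^d$, let $h$ be the generator of $\Hh^*(X)$, of degree $\delta=m/d\in\{1,2\}$, and take $\omega=h^d$. We have $u=h\otimes u_1+\cdots$, so $\gamma_\alpha(u(s))=h^d\otimes\gamma_\alpha(u_1(s))$ for $|\alpha|=d$. Thus $\tilde g=F'_d$, with values in the summand $P^d(V)=\pi_m\Sym^d(V[\delta])$ given by \eqref{cartan}.

For $X=\bT^d$, let $h_1,\dots,h_d$ be the standard basis of $\Hh^1(X)$, and take $\omega=h_1\cdots h_d$. We have $u=\sum h_i\otimes u_i+\cdots$, and the higher divided powers of each displayed summand vanish. Expanding $\gamma_\alpha(u(s))$, we get $\tilde g=\pm\iota F'_d$, with values in the summand $V^{\otimes d}$ spanned by the products $u_1(v_1)\cdots u_d(v_d)$.

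Now form the pushout $Z_X(F')$ in two steps, using
\[
S_X(N)\simeq\Sym(\rH_{<m}(X)\otimes N)\otimes\Sym(N[m]).
\]
By \eqref{top}, on the first factor the map is induced by $M$. So the first step gives $D\otimes\Sym(V[m])$, where $D=\Sym(\rH_{<m}(X)\otimes\LL)$. The group $\pi_m$ of this algebra is $\pi_mD\oplus V$. The second step attaches cells of dimension $m+1$, which divides $\pi_m$ by the image of $N$. Hence
\[
\HH_m(X,A;C)\cong\Coker\bigl((g,M):N\to\pi_mD\oplus V\bigr),
\]
where $g$ is the image of $\tilde g$. All products in $\rH^*(W)$ vanish, so the same computation gives $\HH_m(W,A;C)\cong\pi_mD\oplus\Omega$.

These modules are finitely generated. By Lemma~\ref{miyata}, the first map in the exact sequence
\[
\pi_mD\to\HH_m(X,A;C)\to\Omega\to0
\]
has a retraction. This means that $g=\chi M$ for some $\chi:V\to\pi_mD$.

For $X=\bP^d$, project $\pi_mD$ onto its summand $\pi_m\Sym^d(\LL[\delta])$. Applying \eqref{cartan} degreewise to the simplicial module associated with $[N\to V]$ identifies this summand with $P^d(\Omega)$, and the image of $g$ with $qF'_d$. For $X=\bT^d$, project onto $\pi_d(\LL[1]^{\otimes d})=\Omega^{\otimes d}$; the image of $g$ is $\pm\iota qF'_d$. In both cases the image factors through $M$, which is the assertion.
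\end{proof}

\subsection{The HKR property}

\begin{proof}[Proof of Theorem~\ref{TC}$(b)$]
Suppose that $(A;C)$ is lci and admits an exponential map. Proposition~\ref{zmodel} and Lemma~\ref{change} with $d=\infty$ give $\cL_X(A;C)\simeq Z_X(M)$, which is \eqref{hkr}. The right-hand side of \eqref{hkr} depends only on the Betti numbers of $X$.

Finally, suppose that $\cL_X(A;C)$ depends only on the Betti numbers. Then $(A;C)$ is lci by Proposition~\ref{nonci}. By Proposition~\ref{detect} for $X=\bP^d$, all obstructions vanish. Lifting successively from degree $2$ and passing to the limit, we obtain an exponential map.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TD}$(a)$]
By Proposition~\ref{nonci}, $(A;C)$ is lci. By Proposition~\ref{detect}, every obstruction lies in the kernel of
\[
1\otimes\iota:\ \cT\otimes P^d(\Omega)\to\cT\otimes\Omega^{\otimes d}.
\]
This map is injective if $p=0$ or $\Omega$ is projective, since then $\iota$ splits. For a hypersurface, $\cT$ is the ring $C/(\partial_1f,\dots,\partial_nf)$, and $\cT\otimes\Omega=\cT^n$. So $1\otimes\iota$ is the map $\iota$ for a free $\cT$-module, and it is again injective. Hence an exponential map exists, and Theorem~\ref{TC}$(b)$ applies.
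\end{proof}

\section{Classification of stable algebras}\label{S5}

\subsection{Coefficients in the ground field}

\begin{proof}[Proof of Theorem~\ref{TB}]
Clearly $(3)\Rightarrow(2)\Rightarrow(1)$. Since $\Omega=k^e$ is projective, Theorem~\ref{TD}$(a)$ gives $(1)\Rightarrow(3)$.

The pair $(A;k)$ is lci exactly when $I$ is generated by a regular sequence. Identify $\Omega$ with the span of $s_1,\dots,s_e$. An exponential map is the same as a continuous map $k[[s]]/I\to\hP(\Omega)$ of the form $s_i\mapsto\varphi(s_i)$, with $\varphi$ unipotent. As $\varphi$ is invertible, such a map exists if and only if $I$ lies in the kernel of the canonical map $k[[s]]\to\hP(\Omega)$. This kernel is $(s_1^p,\dots,s_e^p)$, or $0$ if $p=0$. So $(3)\Leftrightarrow(4)$ by Theorem~\ref{TC}$(b)$.
\end{proof}

\begin{remark}
Under these conditions $\LL\simeq k^e\oplus k^c[1]$, where $c$ is the codimension. The group scheme $G=\mathbb G_a^{e-c}\times\alpha_p^c$ satisfies $(4)$ with the same $e$ and $c$. By \eqref{bry} and \eqref{hkr},
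\[
\HH_*(X,A;k)\cong\HR_*(\Sigma X,G)\quad\text{for all connected }X.
\]
Thus $(4)$ is also necessary and sufficient for such isomorphisms to exist for some affine group scheme $G$.
\end{remark}

\subsection{Coefficients in the algebra}
We now take $C=A$.

\begin{lemma}\label{proj}
If $A$ is a local complete intersection and $\Omega^1_A$ is projective, then $A$ has the HKR property.
\end{lemma}

\begin{proof}
Let $\fp$ be a prime of $A$. After renumbering, $dx_1,\dots,dx_e$ form a basis of $\Omega^1_{A_\fp}$. The dual derivations $\partial_1,\dots,\partial_e$ of $A_\fp$ commute, since their commutators kill $x_1,\dots,x_e$. By the Leibniz rule,
\[
a\mapsto\sum_\alpha\partial^\alpha(a)\,\gamma_\alpha(dx)
\]
is an exponential map for $(A;A_\fp)$. So this pair has the HKR property, and by Proposition~\ref{detect} all of its obstructions vanish. Hence every obstruction for $(A;A)$ vanishes at every prime, and is therefore zero. We conclude by Theorem~\ref{TC}$(b)$.
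\end{proof}

\begin{proof}[Proof of Theorem~\ref{TA}]
If $X$ has components $X_0,\dots,X_r$, with the basepoint in $X_0$, then
\begin{equation}\label{comp}
\cL_X(A)=\cL_{X_0}(A)\otimes_k\dots\otimes_k\cL_{X_r}(A),
\end{equation}
with $A$ acting on the first factor.

$(a)$ Suppose that $A$ is stable. It is a local complete intersection by Proposition~\ref{nonci}. The space $\bS^1\sqcup\mathrm{pt}$ has suspension $\bS^2\vee\bS^1$, whichever component contains the basepoint. Comparing $\HH_1$ for the two choices gives $\Omega^1_A\otimes_kA\cong A\otimes_k\Omega^1_A$, with $A$ acting on the left factors. The second module is free, so $\Omega^1_A$ is projective.

Conversely, assume the two conditions. Then $A$ has the HKR property by Lemma~\ref{proj}. Since $\Coker M$ is projective, $\LL\simeq\Omega^1_A\oplus\Hh_1(\LL)[1]$, and both modules are projective. They have constant ranks $e$ and $c$, because $\Spec A$ is connected. Put $\ell=k^e\oplus k^c[1]$. Localizing \eqref{hkr}, we see that $\HH_j(X_i,A)$ is finitely generated and projective of rank $\dim\pi_j\Sym_k(\rH_*(X_i)\otimes\ell)$.

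By \eqref{comp}, the complex $\cL_X(A)$ has projective homology, so it is determined by its homology modules. Put
\[
n_j=\dim\pi_j\Sym_k(\Hh_{>0}(X)\otimes\ell).
\]
The numbers $r$ and $n_j$ depend only on $\Sigma X$. There are three cases.
\begin{itemize}
\item If $r=0$, formula \eqref{hkr} applies directly.
\item If $\dim_kA<\infty$, then $A$ is local, and $\HH_j(X,A)$ is free of rank $n_j(\dim_kA)^r$.
\item If $r>0$ and $\dim_kA=\infty$, every nonzero finitely generated projective $A$-module has countably infinite dimension. So $\HH_j(X,A)$ is zero when $n_j=0$, and otherwise it is a countably infinite sum of nonzero finitely generated projectives. Over a noetherian ring with connected spectrum, a projective module that is not finitely generated is free \cite{Ba}. Hence for $n_j\ne0$ it is free of countably infinite rank.
\end{itemize}
In each case the result depends only on $\Sigma X$.

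$(b)$ If both modules are free, then $\LL\simeq A\otimes\ell$. By \eqref{hkr} and \eqref{comp},
\begin{equation}\label{free}
\cL_X(A)\simeq A^{\otimes(r+1)}\otimes\Sym_k(\Hh_{>0}(X)\otimes\ell)
\end{equation}
as $A$-algebras, so $A$ is multiplicatively stable.

Conversely, suppose that $A$ is multiplicatively stable. The two choices of basepoint in $\bS^2\sqcup\mathrm{pt}$ give an equivalence of $A$-algebras $\cL_{\bS^2}(A)\otimes A\simeq A\otimes\cL_{\bS^2}(A)$. Base change along the augmentation gives an isomorphism of graded rings
\[
\HH_*(\bS^2,A;k)\otimes A\cong\HH_*(\bS^2,A).
\]
The left-hand side is free over its degree zero part in each degree, and hence so is the right-hand side. By $(a)$ and \eqref{hkr}, the right-hand side is $\Omega^1_A$ in degree $2$ and $\Hh_1(\LL)$ in degree $3$.
\end{proof}

\begin{remark}
The proof of \eqref{free} does not use the connectedness of $\Spec A$. An affine group scheme $G$ of finite type is a local complete intersection, and its cotangent complex is trivialized by translation \cite[Chap.~VII]{Il}. So \eqref{free} applies to $\mathcal O(G)$, and it computes both sides of the first isomorphism in \eqref{bry} from Betti numbers. In the same way, \eqref{hkr} extends \cite[Proposition~1.2]{BRY} to every characteristic and to non-reduced groups.
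\end{remark}

\section{Examples: hypersurfaces and codimension two}\label{S6}

\subsection{Hypersurfaces}

\begin{proof}[Proof of Theorem~\ref{TD}$(b)$]
Here $C=A$ and $N=A$. By \eqref{taylor} we may take
\[
F=\sum_{\alpha\ne0}\partial^\alpha f\cdot\gamma_\alpha(s).
\]
Stability implies $\HH_2(\bT^2,A)\cong\HH_2(W_2,A)$. Assume this isomorphism. By Proposition~\ref{detect} and the injectivity of $1\otimes\iota$, the obstruction in degree $2$ vanishes. It is the class of $F_2$ in $P^2(\cT^n)$, where $\cT=A/(\partial_1f,\dots,\partial_nf)$. Its vanishing is \eqref{tj}; note that $\partial_i^2f=0$ when $p=2$.

Assume now \eqref{tj}. Then the ideal $(f,\partial_1f,\dots,\partial_nf)$ is preserved by each $\partial_i$, so it contains every $\partial^\alpha f$. We can therefore write $F=\sum_i\partial_if\cdot\psi(s_i)=\psi M$ with $\psi$ unipotent. For $\varphi=\psi^{-1}$ we get $q\varphi F=qM=0$. So an exponential map exists, and $A$ has the HKR property.
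\end{proof}

\subsection{Truncated polynomial algebras}

\begin{proof}[Proof of Corollary~\ref{trunc}]
Part (1), with the claim about dimensions, follows from Theorem~\ref{TB}. For $f=t^m$, condition \eqref{tj} says that $m(m-1)=0$ in $k$, which gives (2). The module $\Omega^1_A=A/(mt^{m-1})$ is projective exactly when $m=0$ in $k$, so Theorem~\ref{TA} gives (3). Stability is multiplicative in (1) and (2) by the HKR property, and in (3) because $A$ is local.

It remains to show that $\dim_k\HH_3(\bT^3,A)<\dim_k\HH_3(W_3,A)$ if $m(m-1)\ne0$ in $k$. The tautological element
\[
u=\sum_i h_i\otimes u_i+\sum_{i<j}h_ih_j\otimes u_{ij}+\cdots\ \in\ \fa_{\bT^3}(Z_{\bT^3}(F))
\]
satisfies $F(u)=0$. The coefficients of $h_3$ and $h_1h_2$ give
\[
f'u_3=0,\qquad f'u_{12}\pm f''u_1u_2=0.
\]
Hence $f''u_1u_2u_3=0$ in $\HH_3(\bT^3,A)$. The spectral sequence \eqref{qss} for $\cL_{\bT^3}(A)$ starts from $\pi_*\Sym(\rH_*(\bT^3)\otimes\LL)=\HH_*(W_3,A)$. There $f''u_1u_2u_3$ is a permanent cycle, and it is nonzero in the summand $\Omega^{\otimes3}=A/(t^{m-1})$. So it is hit by a differential, and the dimension drops in degree $3$.
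\end{proof}

\subsection{Addition laws}
To prove Theorem~\ref{TD}$(c)$ we need a second source of stability. It is the mechanism behind \eqref{bry}, with the James construction \cite{Ja} in place of Milnor's free group; as for $H$-spaces, associativity is not needed.

In the notation of Section~\ref{model}, an \emph{addition law} for $F$ is an operation
\[
(u,w)*(u',w')=\bigl(\mu(u,u'),\,\nu(u,w,u',w')\bigr)
\]
on $\Hom(V,\fa)\times\Hom(N,\fa)$, where $\mu$ and $\nu$ are fixed substitutions and $\fa$ runs over the $P$-algebras $\fa_X(R)$. We require that $(0,0)$ be a two-sided unit, and that the subsets $\{w=0\}$ and $\{w=F(u)\}$ be closed under $*$.

\begin{proposition}\label{addlaw}
If $(A;C)$ is lci and $F$ has an addition law, then $(A;C)$ is multiplicatively stable on connected spaces.
\end{proposition}

\begin{proof}
An equivalence $\Sigma Y\simeq\Sigma X$ gives a map $\eta:Y\to\Omega\Sigma X\simeq JX$ to the James construction. Recall that $\Hh_*(JX)$ is the tensor algebra on $\rH_*(X)$. The composite of $\eta_*$ with the projection onto $\rH_*(X)$ is the isomorphism $\rH_*(Y)\cong\rH_*(X)$ induced by the given equivalence. The multiplication maps $X^j\to JX$ identify the $P$-algebra $\fa_{JX}(R)$ with the $P$-algebra of sequences in $\prod_j\fa_{X^j}(R)$ that are compatible with all insertions of the basepoint $X^{j-1}\to X^j$.

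For $z\in\Hom(V\oplus N,\fa_X(R))$, consider the elements
\[
z_j=\bigl(\cdots(\mathrm{pr}_1^*z*\mathrm{pr}_2^*z)*\cdots\bigr)*\mathrm{pr}_j^*z .
\]
They are compatible because $0$ is a unit. Pulling back along $\eta$, we get a map
\[
\Hom(V\oplus N,\fa_X(R))\to\Hom(V\oplus N,\fa_Y(R)),
\]
natural in $R$. Using $\mu$ alone gives a similar map for $V$. By the definition of an addition law, these maps commute with $u\mapsto(u,0)$ and with $u\mapsto(u,F(u))$. By the Yoneda lemma they give a morphism, in the homotopy category, from the diagram \eqref{span} for $(Y,F)$ to the one for $(X,F)$.

Let $R$ be a trivial square-zero extension of $C$ by a simplicial module. Then products and higher divided powers vanish, so $*$ is addition. Our maps are then induced by $\rH_*(Y)\cong\rH_*(X)$, and so they are bijective. Thus $S_Y(U)\to S_X(U)$ is an equivalence on indecomposables for $U=V$ and $U=V\oplus N$. By Section~\ref{salg} these maps are equivalences, and hence $Z_Y(F)\simeq Z_X(F)$.
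\end{proof}

\subsection{A stable algebra without the HKR property}

\begin{proof}[Proof of Theorem~\ref{TD}$(c)$]
Let $D=k[a_1,a_2,a_3]/(a_1^p,a_2^p,a_3^p)$, with maximal ideal $\mathfrak n$. The subalgebra $D'=D\oplus c\,\mathfrak n$ of $D[c]/(c^2)$ is generated by the elements $a_i$ and $a'_i=ca_i$. Write $D'=k[a,a']/(b_1,\dots,b_r)$. Consider the integer polynomials
\[
h(x)=\sum_{i=1}^3a_ix_i,\qquad g(x)=\frac1p\Bigl(h(x)^p-\sum_{i=1}^3a_i^px_i^p\Bigr).
\]
The coefficients of $cg$ lie in $D'$. Lift $cg$ to a form $G(x)$ of degree $p$ over $k[a,a']$. Over $D'$ we have
\[
G(x+x')-G(x)-G(x')=\sum_{0<i<p}\frac1p\binom pi\,c\,h(x)^i\,h(x')^{p-i},
\]
and $c\,h(x)^i$ has coefficients in $D'$. Therefore, over $k[a,a']$,
\begin{equation}\label{cross}
G(x+x')-G(x)-G(x')\in(h(x'),b_1,\dots,b_r).
\end{equation}
Substitute $a_i=y_i^p$ and $a'_i=(y'_i)^p$, and put
\[
A=k[y,y',x,t_1,\dots,t_r,z_1,z_2]\Big/\Bigl(z_1^p+h(x),\ z_2^p+G(x)+\sum_jb_jt_j\Bigr).
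\]
The two equations $f_1,f_2$ are monic in $z_1,z_2$ respectively, so $A$ is a complete intersection of codimension two.

Let $\sigma_i,\tau_j$ be the basis elements of $V$ corresponding to $x_i,t_j$. Since $p$-th powers vanish in $P^+(V)$, we may take
\[
F(f_1)=h(\sigma),\qquad F(f_2)=G(x+\sigma)-G(x)+\sum_jb_j\tau_j .
\]

We first construct an addition law for $C=A$. By \eqref{cross}, there are $E,E_j\in A[\sigma,\sigma']$ such that
\[
G(x+\sigma+\sigma')-G(x+\sigma)-G(x+\sigma')+G(x)=h(\sigma')E+\sum_jb_jE_j .
\]
Every monomial on the left involves both $\sigma$ and $\sigma'$. Keeping only such monomials on the right, we may assume that $E$ vanishes for $\sigma=0$, and that each $E_j$ vanishes for $\sigma=0$ and for $\sigma'=0$. Let $\mu$ be $\tau_j+\tau'_j-E_j$ in the coordinates $\tau_j$, and ordinary addition in all other coordinates. Put
\[
\nu=(w_1+w'_1,\ w_2+w'_2+w'_1E).
\]
This operation has unit $0$ and preserves $\{w=0\}$. It preserves $\{w=F(u)\}$ by the displayed identity. By Proposition~\ref{addlaw}, $A$ is multiplicatively stable on connected spaces.

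Now suppose that $A$ has the HKR property. By Theorem~\ref{TC}$(b)$ it has an exponential map. This induces one for $C=k[y,y']/(b_1,\dots,b_r)$, where $x,t,z$ map to zero. For this $C$ we have $F(f_2)=cg(\sigma)$ and $\Omega=V/Ch(\sigma)$. The component of degree $p$ of the equation $q\varphi F(f_2)=0$ says that $cg(\sigma)$ vanishes in $P^p(\Omega)$.

Project $V$ onto the span of the $\sigma_i$, and abbreviate $g=g(\sigma)$ and $h=h(\sigma)$. Since $C$ is free over $D'$, the element $cg$ vanishes in $P^p\bigl((D')^3/D'h\bigr)$. For $p=2$, this means that it is a multiple of $h$ in $P((D')^3)$. For odd $p$, it lies in the ideal generated by $\gamma_1(h),\dots,\gamma_p(h)$. Here $\gamma_j(h)$ is a multiple of $h$ for $j<p$, and $\gamma_p(h)=-g$ because $a_i^p=0$. In both cases
\[
cg=hQ+\lambda g\qquad\text{with }Q\in P((D')^3),\ \lambda\in D'.
\]
The coefficient of $c$ in $\lambda$ lies in $\mathfrak n$. Comparing coefficients of $c$ therefore shows that $g$ is a multiple of $h$ in $P(D^3)$. As $h^p=0$, we get $h^{p-1}g=0$. But the coefficient of $(a_1\sigma_1)^{p-1}(a_2\sigma_2)^{p-1}a_3\sigma_3$ in $h^{p-1}g$ is
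\[
\frac{(2p-1)!}{p\,((p-1)!)^2},
\]
which is prime to $p$. This contradiction completes the proof.
\end{proof}

\begin{remark}
We do not know whether every pair that is stable on finite connected spaces has an addition law. A positive answer would settle the case left open in the Introduction.
\end{remark}

\end{document}
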